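# The Multi-Bath Ising Spin Glass with Orthogonally Invariant Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Ising spins whose couplings are a sum of independent orthogonally invariant random matrices, each in equilibrium with its own bath. We prove that the pressure per particle converges at every temperature to a variational formula of Parisi type. Each bath enters through the $R$-transform of its spectrum and the large deviation cost of its top eigenvalue. The result covers the Gaussian multi-bath model of Contucci, Kurchan and Mingione, the quenched orthogonally invariant model, and the fractional moments of the latter.

## 1. Introduction

The couplings of a spin glass may be frozen, or they may equilibrate together with the spins. Between these quenched and annealed situations lies the family of pressures $\zeta^{-1}\log\mathbb E Z^\zeta$, $0<\zeta<1$, which describes slow couplings kept at a higher temperature than the spins. For the Sherrington–Kirkpatrick (SK) model this quantity was computed with replicas by Kondor [1] and rigorously by Talagrand [2].

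Iterating the construction over several families of couplings gives the multi-bath equilibrium, which originates in the work of Cugliandolo and Kurchan [3]. Contucci, Kurchan and Mingione [4] presented a Parisi formula for the multi-bath SK model, proved in [5]. The phase diagram was studied in [6], and the formula was extended to non-convex multi-species covariances in [7]. Fractional moments of mixed $p$-spin models are treated in [8]. All these formulas concern Gaussian couplings, which in the dynamical picture of [4] are couplings confined by a harmonic potential.

Orthogonally invariant matrices form a much larger class, with dependent entries. It contains the random orthogonal model and the matrix ensembles with a general potential [9, 10]. After high temperature results [11, 12], the quenched pressure was recently obtained at all temperatures in [13], for one matrix without outlying eigenvalues. At the annealed end the problem is a rank one spherical integral [14], and Foini and Kurchan [15] found that annealing can pull an eigenvalue out of the spectrum.

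In this work we solve the multi-bath model for this class, with any number of baths and with deterministic or random spectra. In contrast with the quenched case, the limiting spectrum does not determine the answer. The formula contains one more order parameter per bath, the position of its top eigenvalue.

The plan of the proof is that of [13]: rotation identities, an upper bound at a contact point in the spirit of [16], and a cavity lower bound [17] on blocks of fixed magnetization. Three further steps are needed here.

- The overlaps in the eigenspaces of different matrices must be tied to the levels of the baths. For Gaussian disorder such concentration follows from a log-concavity property [18, 19, 20, 7] that Haar matrices lack. We give a direct argument, which does not use ultrametricity.
- The cavity computation must be done for several matrices living on different levels.
- The fluctuations of the spectrum must be included.

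Section 2 contains the model, the theorem and its proof. Section 3 relates them to the dynamics of the couplings.

## 2. The model and the solution

Fix $r\ge1$, $h\in\mathbb R$ and $0<\zeta_1<\dots<\zeta_r<1$. Let $J_1,\dots,J_r$ be independent random symmetric $N\times N$ matrices, each invariant in law under orthogonal conjugation. The inverse temperature is absorbed in $J_l$ and $h$. Writing $\mathbb E_l$ for the average over $J_l$, set

$$
Z_r=\sum_{\sigma\in\{-1,1\}^N}\exp\Big(\frac12\sum_{l=1}^r\sigma\cdot J_l\sigma+h\sum_i\sigma_i\Big),\qquad
Z_{l-1}^{\zeta_l}=\mathbb E_l Z_l^{\zeta_l},\qquad p_N=\frac1N\log Z_0 .
\tag{1}
$$

We assume the following for every $l$.

**(H1)** There is a compactly supported law $\mu_l$ such that the empirical spectral measure of $J_l$ falls outside any given weak neighbourhood of $\mu_l$ with probability decaying faster than every exponential in $N$. We put $b_l=\max\operatorname{supp}\mu_l$.

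**(H2)** $\lambda_{\max}(J_l)$ satisfies a large deviation principle with speed $N$ and rate function $I_l$.

**(H3)** $\mathbb E\,e^{\zeta' N\|J_l\|/2}\le e^{CN}$ for some $\zeta'>\zeta_l$ and $C<\infty$.

These hold for a Haar rotation of any bounded deterministic spectrum whose empirical law and maximum converge. In that case $I_l$ vanishes at the limit of the maximum and is infinite elsewhere. They also hold for the density proportional to $e^{-\frac N2\operatorname{tr}V(J)}$, with $V$ a convex polynomial of degree at least two [21, 22]. There $I(\lambda)=\int_b^\lambda(V'/2-G)$ for $\lambda\ge b$, with $G$ as below. Quadratic potentials give the model of [4].

### 2.1 The order parameter and the variational problem

Let $G_l(y)=\int(y-d)^{-1}\mu_l(\mathrm dd)$. For $\lambda\ge b_l$ and $0<\theta\le1$ define, as in [14],

$$
K_l^\lambda(\theta)=\inf\{y>\lambda:G_l(y)\le\theta\},\qquad R_l^\lambda(\theta)=K_l^\lambda(\theta)-\frac1\theta ,
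$$

and let $R^\lambda_l(0)$ be the mean of $\mu_l$. The function $R^\lambda_l$ is continuous and nondecreasing on $[0,1]$.

The order parameter is a distribution function $x$ on $[0,1]$, with quantile function $q$. The bath $l$ sees it through

$$
\chi_l(c)=\int_c^1\max\{x(c'),\zeta_l\}\,dc'=1-c-\int_{\zeta_l}^1(q(u)-c)_+\,du .
\tag{2}
$$

Let $\gamma\geq0$ be a nondecreasing step function on $[0,1)$. Say it equals $\gamma_0=0$ before $\xi_1$ and $\gamma_j$ on $[\xi_j,\xi_{j+1})$, where $0\le\xi_1<\dots<\xi_{k+1}=1$, and put $s_j=\gamma_j-\gamma_{j-1}$. With independent standard Gaussians $z_j$, start from $X_k=\log2\cosh(y+\sum_j\sqrt{s_j}z_j)$. Set $X_{j-1}=\xi_j^{-1}\log\mathbb E_{z_j}e^{\xi_jX_j}$, read as a plain average if $\xi_j=0$. For $m\in[-1,1]$ define

$$
\psi(\gamma,y)=X_0-\frac{\gamma_k}2,\qquad \psi_m(\gamma)=\inf_y\{\psi(\gamma,y)-ym\},\qquad
S_m(x)=\sup_\gamma\Big\{\psi_m(\gamma)+\frac12\int_0^1q\gamma\Big\}.
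$$

Finally, for $\lambda=(\lambda_l)_{l\le r}$ let

$$
\Phi(\mu,\lambda)=\sup_{m\in[-1,1]}\ \inf_x\Big\{hm+S_m(x)+\frac12\sum_{l=1}^r\int_0^1R_l^{\lambda_l}(\chi_l(c))\,dc\Big\}.
\tag{3}
$$

**Theorem.** *Under (H1)–(H3),*

$$
\lim_{N\to\infty}p_N=\sup_{\lambda_l\ge b_l}\Big\{\Phi(\mu,\lambda)-\sum_{l=1}^r\frac{I_l(\lambda_l)}{\zeta_l}\Big\}.
\tag{4}
$$

**Corollary 1.** *For bounded deterministic spectra with limits $\mu_l$ and with $\lambda_{\max}(J_l)\to\lambda_l$, we have $p_N\to\Phi(\mu,\lambda)$ for all $0\le\zeta_1\le\dots\le\zeta_r\le1$. Here $\zeta_l=0$ means a quenched average.*

The case $r=1$, $\zeta_1=0$, $\lambda_1=b_1$ is the formula of [13] for a constant field. The case $r=1$ of the theorem gives the fractional moments.

The rest of the section is the proof. We treat spectra with finitely many values in 2.3–2.5 and the general case in 2.6.

### 2.2 Hierarchical averages

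Fix $0=\xi_0<\xi_1<\dots<\xi_{k+1}=1$ and put $\Delta_j=\xi_{j+1}-\xi_j$. Let $\omega_1,\dots,\omega_k$ be independent and let $H(\sigma,\omega)$ be defined on some $\Sigma\subset\{-1,1\}^N$. Set

$$
X_k=\log\sum_{\sigma\in\Sigma}e^H,\qquad X_{j-1}=\xi_j^{-1}\log\mathbb E_{\omega_j}e^{\xi_jX_j}.
$$

We call $X_0$ the *value*. Reweight $\omega_j$ by $e^{\xi_j(X_j-X_{j-1})}$ and draw $\sigma$ from the Gibbs measure. The resulting law of $(\omega,\sigma)$ has density

$$
\exp\Big(H-\sum_{j=0}^k\Delta_jX_j\Big).
\tag{5}
$$

Let $\langle\cdot\rangle$ be its expectation and $\langle\cdot\rangle_j$ the conditional expectation given $\omega_1,\dots,\omega_j$. Put $M_j=\langle\sigma\rangle_j$, $M_{k+1}=\sigma$ and $q_j=\langle|M_j|^2\rangle/N$. The $q_j$ are nondecreasing.

Two replicas are *split at* $j\le k$ if they share $\omega_1,\dots,\omega_j$ and are conditionally independent given these. Their density is

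$$
\exp\Big(H+H'-\sum_{i<j}\Delta_iX_i-(\Delta_j+\xi_{j+1})X_j-\sum_{i>j}\Delta_i(X_i+X_i')\Big).
\tag{6}
$$

Replicas split at $k+1$ coincide. We use four elementary facts. The first three follow by backward induction, and the last by Gaussian integration by parts in (5).

**(a)** If $H$ depends on a parameter with derivative $D$, then $\partial X_j=\langle D\rangle_j$ and

$$
\partial^2X_0=\langle\partial^2H\rangle+\sum_{j=0}^k\Delta_j\big\langle(D-\langle D\rangle_j)^2\big\rangle .
$$

If $H$ is affine in the parameter, $\partial^2X_j$ lies between $\xi_1$ times the conditional variance of $D$ and that variance. In particular $X_j$ is convex.

**(b)** The value is monotone in $H$. If the partition function is a sum of $L$ nonnegative terms, its value exceeds the largest of their values by at most $\xi_1^{-1}\log L$.

**(c)** Inserting the indicator of an event $A$ in the partition function gives a value at least $X_0+\xi_1^{-1}\log\langle1_A\rangle$.

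**(d)** Suppose $H$ contains $\sum_j\sqrt{s_j}\,z_j\cdot\sigma$, with $z_j$ an independent standard Gaussian component of $\omega_j$, and let $\gamma_k=\sum_js_j$. Then

$$
\partial_{s_j}\Big(\frac{X_0}N-\frac{\gamma_k}2\Big)=-\frac12\sum_{i=j}^k\Delta_iq_i .
$$

Let $\Sigma_n\subset\{-1,1\}^n$ be the slice of magnetization $m_n$. Write $\psi^{(n)}(\gamma)=X_0/n-\gamma_k/2$ for the Hamiltonian $\sum_j\sqrt{s_j}z_j\cdot\tau$ on $\Sigma_n$. By (d), $\psi^{(n)}$ and $\psi_m$ are nonincreasing in $\gamma$ and $\frac12$-Lipschitz in $L^1$. The concavity in the next lemma is known [13, 19, 20]. We include a short proof, based on the log-concavity idea of [18].

**Lemma 1.** *The function $\psi^{(n)}$ is concave and $\psi^{(n)}\le\psi_{m_n}$. If $\gamma$ vanishes near $0$ and $m_n\to m$, with $m_n=m$ when $|m|=1$, then $\liminf_n\psi^{(n)}(\gamma)\ge\psi_m(\gamma)$.*

*Proof.* Move $(s_i)$ along a segment with $s_i>0$. Put $a_i=\sqrt{s_i}$, so that $\ddot a_i=-\dot a_i^2/a_i$, and let $D=\sum_i\dot a_iz_i\cdot\tau$. For replicas split at $j$ we have $\langle(D-\langle D\rangle_j)^2\rangle=\frac12\langle(D-D')^2\rangle$.

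Condition on $(\tau,\tau')$. Some permutation of the sites exchanges $\tau$ and $\tau'$. Applying it and swapping the two branches shows that $D-D'$ has conditional mean zero. By (6), the conditional law of the Gaussian vectors has a log-concave density with respect to the standard Gaussian law. The Brascamp–Lieb inequality [23] therefore bounds the variance of a linear function by its squared gradient. This gives

$$
\langle(D-\langle D\rangle_j)^2\rangle\le n\sum_i\dot a_i^2\,(1-1_{\{i\le j\}}q_j).
$$

On the other hand $\langle\ddot H\rangle=-n\sum_i\dot a_i^2(1-\sum_{j\ge i}\Delta_jq_j)$. Since $\sum_{j=0}^k\Delta_j=1$, fact (a) yields $\ddot X_0\le0$.

The bound $\psi^{(n)}\le\psi_{m_n}$ follows by adding a field $y$ and dropping the constraint. If $|m|<1$, choose $y_n$ with $\partial_y\psi(\gamma,y_n)=m_n$. This sequence is bounded. In the unconstrained system with field $y_n$ the spins are independent under (5), with mean $m_n$. Hence $\Sigma_n$ has probability at least $1/(n+1)$, and (c) applies. If $|m|=1$, then $\psi^{(n)}=\psi_m$. ∎

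### 2.3 Overlaps in the eigenspaces

Until the end of 2.5, $J_l=O_l^{\mathsf T}D_lO_l$, where $O_l$ is Haar distributed and the diagonal matrix $D_l$ lists the first $N$ terms of a periodic sequence. Thus $\mu_l=\sum_d\rho_{l,d}\delta_d$. We take $\lambda_l=b_l$ and drop it from the notation. Then $K_l>b_l$ is the inverse of $G_l$, and $R_l$ is analytic on $[0,1]$. Let $\Pi_{l,d}$ be the eigenprojections of $D_l$, and $P_{l,d}=O_l^{\mathsf T}\Pi_{l,d}O_l$.

For large $k$ take a grid with $\xi_1=\zeta_1$, containing every $\zeta_l=\xi_{j_l}$, and with $\Delta_j\le2/k$ for $j\ge1$. On any nonempty $\Sigma$ and for $t\in[0,1]$ consider

$$
H=\frac t2\sum_l\sigma\cdot J_l\sigma+\sum_j\sqrt{s_j}\,z_j\cdot\sigma+\sum_{l,d}\sum_{j=j_l}^k a_{j,l,d}\;g_{j,l,d}\cdot\Pi_{l,d}O_l\sigma .
\tag{7}
$$

The $z_j$ and $g_{j,l,d}$ are independent standard Gaussian vectors belonging to $\omega_j$, and $O_l$ belongs to $\omega_{j_l}$. The amplitudes $a$ lie in $[k^{-2},2k^{-2}]$. For each amplitude and its vector $g$, integration by parts in (5) gives

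$$
0\le\partial_aX_0\le aN,\qquad \langle|g|^2\rangle\le N+2a\sqrt N\langle|g|^2\rangle^{1/2}.
\tag{8}
$$

So $\langle|g|^2\rangle\le CN$, and the last sum in (7) raises $X_0/N$ by at most $Ck^{-3}$.

Call $a$ *regular* if $\partial_a^2X_0\le N^{3/2}$ for every amplitude. Below, $o(1)$ denotes a quantity that vanishes as $N\to\infty$ and then $k\to\infty$, uniformly in $t$, $s$, $\Sigma$ and regular $a$.

Fix $l$ and omit it where possible. For $j_l\le j\le k+1$ put $q^d_j=\langle|P_dM_j|^2\rangle/N$. This is nondecreasing in $j$, and $\sum_dq^d_j=q_j$. For arrays $f$ on this range of indices we use the convention $f_{j_l-1}=0$ and the norm

$$
\|f\|=|f_{k+1}|+\sum_{j=j_l}^k\Delta_j|f_j| .
$$

**Lemma 2.** *Let $f_j$ be the mean of $|\sigma\cdot P_d\sigma'/N-q_j^d|$ for replicas split at $j$. For regular $a$ we have $\|f\|=o(1)$.*

*Proof. Step 1: the conditional covariances are small.* Let $\epsilon_j=\langle\|\mathrm{Cov}_j(\sigma)\|_{\rm op}\rangle/N$. Let $A_j$ be the Hessian of $X_j$ with respect to an additional external field in $\mathbb R^N$. By (a), $\zeta_1\mathrm{Cov}_j(\sigma)\le A_j\le\mathrm{Cov}_j(\sigma)$.

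Let $1\le j<k$ and $\varepsilon=k^{-2}$. Given $\omega_1,\dots,\omega_j$, the perturbation of the first bath at level $j+1$ is a Gaussian field with covariance at least $\varepsilon^2I$. We may therefore split off from it a term $\varepsilon z\cdot\sigma$ with $z$ standard. Absorbing the external field in $z$ and differentiating gives

$$
\mathrm{Cov}_j(z)=I+\xi_{j+1}\varepsilon^2A_j,\qquad \mathrm{Cov}_j(M_{j+1},z)=\varepsilon A_j .
$$

Put $T_j=\langle|M_{j+1}-M_j|^2\rangle_j$. The Cauchy–Schwarz inequality along the top eigenvector of $A_j$ gives $\varepsilon^2\|A_j\|^2\le T_j(1+\varepsilon^2\|A_j\|)$. Hence $\|A_j\|\le T_j+\sqrt{T_j}/\varepsilon$, and

$$
\zeta_1\epsilon_j\le q_{j+1}-q_j+k^2N^{-1/2}.
$$

For $j=k$ this follows by bounding the norm by the trace. Summing, $\sum_{j\ge1}\Delta_j\epsilon_j=o(1)$.

*Step 2: tail sums concentrate.* Let $P=P_d$ and

$$
u_j=\frac1N\Big(|P\sigma|^2-\sum_{i=j}^k\Delta_i\,\sigma\cdot PM_i\Big).
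$$

For $j\le k$ take $g=g_{j,l,d}$, its amplitude $a$, and $v=\Pi_dO\sigma$. Given all other variables, $g$ has a Lebesgue density $e^{-W}$. By (5), $\partial_vW=g\cdot v-aNu_j$. Integration by parts gives

$$
\langle(\partial_vW)^2\rangle=\langle\partial_v^2W\rangle\le N+a^2N^2\sum_{i\ge j}\Delta_i\epsilon_i .
$$

Regularity and (a) give $\mathrm{Var}(g\cdot v)\le N^{3/2}/\zeta_1$. Thus $\mathrm{Var}(u_j)=o(1)$ uniformly in $j\le k$. The same holds for $u_{k+1}=|P\sigma|^2/N$, since $|u_{k+1}-u_k|\le2/k$.

*Step 3: single levels.* Let $r_i=|PM_i|^2/N$. In $L^1$, $\sigma\cdot PM_i/N$ is within $\sqrt{\epsilon_i}$ of $r_i$. For replicas split at $i$, $\sigma\cdot P\sigma'/N$ is within $2\sqrt{\epsilon_i}$ of $r_i$. Expanding the square also gives, for $i<i'$,

$$
\langle|r_{i'}-r_i|\rangle\le q_{i'}-q_i+2\sqrt{\epsilon_i}.
$$

Fix a small $\delta$ and cut $\{j_l,\dots,k\}$ into consecutive blocks of $\Delta$-weight between $\delta$ and $3\delta$. By Step 2, applied to differences of the $u_j$, the weighted average of $r_i$ over each block has fluctuations $o(1)$. By the last display, the $\Delta$-weighted $L^1$ distance of the $r_i$ from their block averages is at most $3\delta+4\sum_i\Delta_i\sqrt{\epsilon_i}$. Since $\delta$ is arbitrary, the lemma follows. ∎

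For $j_l-1\le j\le k+1$ define $\hat f_j=\sum_{i=j+1}^{k+1}\xi_i(f_i-f_{i-1})$. These numbers play the role of the eigenvalues of a Parisi matrix. Summation by parts gives

$$
\hat f_j=f_{k+1}-\sum_{j<i\le k}\Delta_if_i-\xi_{j+1}f_j\quad(j\le k),\qquad
f_j=\frac{\hat f_{j_l-1}}{\zeta_l}-\sum_{j_l\le i<j}\frac{\Delta_i\hat f_i}{\xi_i\xi_{i+1}}-\frac{\hat f_j}{\xi_j}\quad(j\ge j_l).
$$

So $\|f\|$ is equivalent to $\|\hat f\|'=|\hat f_{j_l-1}|+\sum_{j=j_l}^k\Delta_j|\hat f_j|$, with constants depending only on $\zeta_1$.

The *order parameter of the system* is the $x$ whose quantile equals $q_j$ on $[\xi_j,\xi_{j+1})$ for $j\ge1$, and $0$ on $[0,\zeta_1)$. Put $\chi_{l,j}=\hat q_j$. With our convention $q_{j_l-1}=0$, we have $\chi_{l,j}=\chi_l(q_j)$. For $F\in C^1$ and $j\ge j_l$,

$$
\frac{F(\chi_{l,j-1})-F(\chi_{l,j})}{\xi_j}=\int_{q_{j-1}}^{q_j}F'(\chi_l(c))\,dc .
\tag{9}
$$

Define

$$
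\kappa_d(t,\chi)=\frac{\rho_d\,\chi}{1+t\chi(R(t\chi)-d)},\qquad \mathcal E_t(x)=\frac12\sum_l\int_0^1tR_l(t\chi_l(c))\,dc .
$$

**Lemma 3.** *For regular $a$ we have $\|\hat q^{\,d}-\kappa_d(t,\chi_{l,\cdot})\|'=o(1)$ and $\partial_tX_0/N=\partial_t\mathcal E_t(x)+o(1)$, where $x$ is the order parameter of the system.*

*Proof.* Let $P=P_d$ and take $\sigma,\sigma'$ split at $j\ge j_l$. Let $\partial_{\alpha\beta}$ be the derivative along the rotation of $O$ that moves $P$ by $[e_\alpha e_\beta^{\mathsf T}-e_\beta e_\alpha^{\mathsf T},P]$. By Haar invariance, $\sum_{\alpha,\beta}\partial_{\alpha\beta}\big((P\sigma)_\alpha\sigma'_\beta\times\text{density}\big)$ integrates to zero. Differentiating the first factor gives

$$
N\sigma\cdot P\sigma'-(\operatorname{tr}P)\,\sigma\cdot\sigma'.
$$

The density is differentiated along $P\sigma\sigma'^{\mathsf T}-\sigma'(P\sigma)^{\mathsf T}$. In this direction the derivative of $\frac t2\eta\cdot J\eta$ is

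$$
t\,(\sigma\cdot P\eta)\,\big(\eta\cdot(J-d)\sigma'\big).
$$

By (8), the perturbation contributes $O(N^2/k)$ in mean.

In (5) or (6), the terms $H$ and $H'$ correspond to $\eta=\sigma$ and $\eta=\sigma'$. Each $X_i$ or $X_i'$ with $i\ge j_l$ corresponds to a new replica $\eta$ leaving the relevant branch at level $i$. Lemma 2 lets us replace every overlap by its mean. With $q^J=\sum_ddq^d$ we obtain

$$
\big\|q^d-\rho_dq+t\,q^d*(q^J-dq)\big\|=o(1),
$$

where the weights in (5) and (6) add up to

$$
(f*f')_j=\xi_jf_jf'_j-\sum_{j_l\le i<j}\Delta_if_if_i'+\hat f_jf'_j+f_j\hat f'_j .
$$

Taking differences gives $\xi_j\big((f*f')_j-(f*f')_{j-1}\big)=\hat f_{j-1}\hat f'_{j-1}-\hat f_j\hat f'_j$. So the transform turns $*$ into the pointwise product. Therefore, up to $o(1)$ in the norm $\|\cdot\|'$,

$$
\hat q^{\,d}_j\,\big(1+t\hat q^{J}_j-td\,\chi_{l,j}\big)=\rho_d\,\chi_{l,j}.
\tag{10}
$$

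Here $\hat q_j^{\,d}\ge0$ and $\sum_d\hat q^{\,d}_j=\chi_{l,j}\le1$.

Given $(t,\chi)$, the exact system (10) has only the nonnegative solution $\kappa_d(t,\chi)$. This is clear if $t\chi=0$. Otherwise put $y=(1+t\hat q^J)/(t\chi)$. Then $t\hat q^{\,d}(y-d)=\rho_d$, so $y>b$ and $G(y)=t\chi$, that is $y=K(t\chi)$. By compactness, approximate solutions are uniformly close to this one. This proves the first claim.

For the second, $\partial_tX_0/N=\frac12\sum_lq^{J_l}_{k+1}$ and $\sum_dd\,\kappa_d(t,\chi)=\chi R(t\chi)$. Invert the transform and use (9) with $F(\chi)=\chi R(t\chi)$. The result is $\frac12\sum_l\int_0^1\phi_l(t\chi_l(c))\,dc+o(1)$, where $\phi_l(\theta)=(\theta R_l(\theta))'$. The main term is $\partial_t\mathcal E_t(x)$. ∎

Each $\phi_l$ is Lipschitz and nondecreasing. Indeed $\phi(\theta)$ is the mean of $d$ under weights proportional to $\rho_d(K(\theta)-d)^{-2}$, and these move towards larger $d$ as $K(\theta)$ decreases.

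### 2.4 The upper bound

Let $\Sigma$ be a slice of magnetization $m_N\to m$. Fix a trial parameter $x^*$ with quantile $q^*$, and numbers $\eta,\delta>0$. Let $a^0$ be the centre of the box of amplitudes. Over $t\in[0,1]$, $s\in[0,\infty)^k$ and $a$ in the box, maximize

$$
\Xi=\frac{X_0}N-\frac{\gamma_k}2+\frac12\int q^*\gamma-\mathcal E_t(x^*)-\eta t-\delta\gamma_k-\frac{\sqrt N}2|a-a^0|^2 .
$$

Fact (b), applied to single configurations, gives $X_0/N-\gamma_k/2\le C-\frac12\int\gamma$. Also $\Xi(0,0,a^0)\ge0$. So the maximum is attained, with $\gamma_k\le C/\delta$. For large $N$, (8) shows that the maximizing $a$ is interior. It is then regular by the second order condition.

Let $x$, with quantile $q$, be the order parameter of the system at the maximum. The condition $\partial_{s_j}\Xi\le0$ and (d) give $\int_{\xi_j}^1(q^*-q)\le2\delta$ for all $j\geq 1$. Since

$$
\int_{\zeta_l}^1(q^*-c)_+=\max_{u\ge\zeta_l}\int_u^1(q^*-c),
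$$

formula (2) yields $\chi_l\le\chi_l^*+2\delta+2/k$. Lemma 3 and the monotonicity of $\phi_l$ now give $\partial_t\Xi\le C\delta+o(1)-\eta$.

Choose $\delta$ with $C\delta<\eta$. For $k$ and then $N$ large, the maximum must occur at $t=0$. There Lemma 1 gives, for every $y$,

$$
\Xi\le\psi(\gamma,y)-ym_N+\frac12\int q^*\gamma+Ck^{-3}.
$$

Along subsequences on which $\gamma$ converges we get $\limsup_N\max\Xi\le S_m(x^*)+Ck^{-3}$. Compare with $\Xi(1,0,a^0)$, and let $k\to\infty$ and $\eta\to0$. The unperturbed value per site on the slice then has upper limit at most $S_m(x^*)+\mathcal E_1(x^*)$.

There are $N+1$ slices, and the term in $h$ is constant on each. By (b) and compactness in $m$,

$$
\limsup_Np_N\le\Phi(\mu,b).
\tag{11}
$$

### 2.5 The lower bound

Let $n$ be a multiple of all the periods and $\Sigma_n$ a slice. For $N$ a multiple of $n$, let $H_N$ be (7) on $\Sigma_n^{N/n}$ with $t=1$ and $s=0$, and let $X^N(a)$ be its value. Put $f_n=\liminf_NX^N(0)/N$. Constants may now depend on $n$, but not on $N$ or $k$.

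*Step 1: adding a block.* For each bath take an independent uniform orthonormal $n$-frame $U$ in $\mathbb R^{N+n}$. Let $U_2$ be its lower $n\times n$ block, and put $\Omega=(I-U_2^{\mathsf T}U_2)^{1/2}$ and $\Omega'=(I-U_2U_2^{\mathsf T})^{1/2}$. The upper block is $V\Omega$, where $V$ is a uniform $n$-frame in $\mathbb R^N$. For $(y,\tau)\in\mathbb R^N\times\mathbb R^n$ set

$$
w=V^{\mathsf T}y,\qquad v=\Omega\tau-w-U_2^{\mathsf T}w,\qquad \tilde w=\Omega'w+U_2\tau,\qquad T(y,\tau)=(y+Vv,\tilde w).
$$

The map $T$ is orthogonal, depends only on $U$, and satisfies $T(0,\tau)=U\tau$. Hence $\tilde O=T(O\oplus I_n)$ is Haar distributed.

Extend each $g$ by $n$ new coordinates $g''$. Let $D''$ and $\Pi''$ be the new blocks of $D$ and $\Pi$. With $y=O_l\sigma$ in bath $l$, we get $H_{N+n}(\sigma,\tau)=H_N(\sigma)+Y$, where

$$
Y=\sum_l\Big(v\cdot V^{\mathsf T}Dy+\tfrac12v\cdot V^{\mathsf T}DVv+\tfrac12\tilde w\cdot D''\tilde w\Big)+\sum_{j,l,d}a\,\big(v\cdot V^{\mathsf T}\Pi g+\tilde w\cdot\Pi''g''\big).
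\tag{12}
$$

Under the law (5) of the $N$-system, $U$ and $g''$ are independent of everything else. So (8) gives $\langle Y^2\rangle\le C$, and the last sum is $o(1)$ in probability. Also $U_2\to0$ and $V^{\mathsf T}DV\to R(0)I$. Put $w_d=V^{\mathsf T}\Pi_dy$. Then, up to $o(1)$ in probability, $Y$ is the sum over the baths and the $n$ new sites of

$$
\mathsf y_{d'}(\mathbf w,\tau)=(\tau-w)\sum_ddw_d+\frac{R(0)}2(\tau-w)^2+\frac{d'}2w^2,\qquad w=\sum_dw_d .
\tag{13}
$$

In (13), $\tau$, $\mathbf w=(w_d)_d$ and the new eigenvalue $d'$ refer to a single site.

By convexity, $X^{N+n}-X^N\ge-C$. The same argument, with fewer than $n$ new spins fixed to $+1$, handles sizes that are not multiples of $n$. Therefore

$$
\liminf_Np_N\ge hm_n+f_n .
\tag{14}
$$

By (8) and convexity, the non-regular amplitudes occupy a fraction $O_k(N^{-1/2})$ of the box. Average the increments over $a$ and telescope in $N$. For each large $k$ this gives arbitrarily large $N$, and $a$ regular for the $N$-system, such that

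$$
X^{N+n}(a)-X^N(a)\le n(f_n+1/k).
\tag{15}
$$

We choose $N=N_k$ so large that all the errors $o(1)$ vanish as $k\to\infty$.

*Step 2: a Gaussian model.* For each bath let $C_j=\operatorname{diag}(\kappa_d(1,\chi_{l,j}))_d$. Since $\kappa_d(1,\chi)=\rho_d/(K(\chi)-d)$, these matrices decrease to $C_{k+1}=0$. Independently for each bath and site, let $\mathbf w$ be a sum of centred Gaussian increments with covariances $(C_{j-1}-C_j)/\xi_j$, for $j_l\le j\le k+1$. Increment $j\le k$ belongs to $\omega_j$, and the last one is integrated together with $\tau\in\Sigma_n$. Let $Y'$ be the sum of the terms (13). We compute its value.

First let $\mathbf w$ have covariance $C(\chi)=\operatorname{diag}\kappa_d(1,\chi)$. Then $w$ has variance $\chi$. Given $w$, the sum $\sum_ddw_d$ has mean $R(\chi)w$ and variance $R(\chi)-R(0)$. Two Gaussian integrations give, for all real $\tau$,

$$
\mathbb E\,e^{\mathsf y_{d'}(\mathbf w,\tau)}=\exp\tfrac12\big(R(\chi)\tau^2+\ell_{d'}(\chi)\big),\qquad \ell_{d'}(\chi)=-\log\big(\chi(K(\chi)-d')\big),
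\tag{16}
$$

with $\ell_{d'}(0)=0$. The average $\ell=\sum_{d'}\rho_{d'}\ell_{d'}$ satisfies $\ell'(\chi)=-\chi R'(\chi)$.

By (16), the convolution of $e^{\mathsf y_{d'}}$ with $\mathcal N(0,C_j)$ has the form

$$
\exp\big(\tfrac12\mathbf w\cdot B_j\mathbf w+\tau L_j\cdot\mathbf w+\tfrac12R(\chi_{l,j})\tau^2+\tfrac12\ell_{d'}(\chi_{l,j})\big).
$$

Convolving it with $\mathcal N(0,C_{j-1}-C_j)$ gives the same expression at $j-1$. Rescale $(\mathbf w,\tau)$ by $\sqrt{\xi_j}$ in this identity and read it as a Laplace transform in $\tau$. We find that reweighting the $j$-th increment $\mathbf z$ by $\exp\big(\frac{\xi_j}2(\mathbf w+\mathbf z)\cdot B_j(\mathbf w+\mathbf z)\big)$ has two effects.

- The normalizing constant is $\exp\frac12\big(\xi_j\mathbf w\cdot B_{j-1}\mathbf w+\ell_{d'}(\chi_{l,j-1})-\ell_{d'}(\chi_{l,j})\big)$.
- The variable $L_j\cdot(\mathbf w+\mathbf z)$ becomes Gaussian, with mean $L_{j-1}\cdot\mathbf w$ and variance $(R(\chi_{l,j-1})-R(\chi_{l,j}))/\xi_j$.

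By backward induction, the recursion for $Y'$ is a quadratic form plus a constant plus the recursion of Lemma 1, evaluated at the fields $\sum_lL_j\cdot\mathbf w$. The variances in that recursion are

$$
s_j=\sum_{l:\,j_l\le j}\frac{R_l(\chi_{l,j-1})-R_l(\chi_{l,j})}{\xi_j}.
$$

The reweighted fields, and hence the spins, have the same transition laws in the two models. Let $\gamma$ be the path with increments $s_1,\dots,s_k$. It is bounded uniformly in $k$. Level $k+1$ contributes $ns_{k+1}/2$. By (9), the value of $Y'$ divided by $n$ is

$$
\psi^{(n)}(\gamma)+\frac12\sum_l\Big(R_l(0)+\int_0^1(1-\chi_l)R_l'(\chi_l)\,dc\Big).
$$

For $c\in(q_{j-1},q_j)$, formula (2) gives $\sum_{i=j}^k\Delta_iq_i=1-\chi_l(c)+c\chi_l'(c)$. Hence

$$
\int q\gamma=\sum_l\int_0^1(1-\chi_l+c\chi_l')R_l'(\chi_l)\,dc .
$$

Integrating the last term by parts, the value of $Y'$ divided by $n$ equals

$$
\psi^{(n)}(\gamma)+\frac12\int q\gamma+\mathcal E_1(x).
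\tag{17}
$$

We also need a moment bound. Finiteness in (16) means that $I-C(\chi)^{1/2}B_{k+1}C(\chi)^{1/2}$ is positive definite. By compactness this holds uniformly in $\chi\in[0,1]$. So the same computation applies to $Y'+\varepsilon\sum|\mathbf w|^2$ for a fixed small $\varepsilon>0$, with other bounded functions in place of $R$ and $\ell_{d'}$. Summation by parts bounds the resulting value uniformly in $k$. By convexity in $\varepsilon$,

$$
\Big\langle\sum|\mathbf w|^2\Big\rangle\le C\quad\text{under the law (5) of }Y'.
\tag{18}
$$

*Step 3: comparison.* Let $(\nu_\alpha)_{\alpha\in\mathbb N^k}$ be the Ruelle cascade with parameters $\xi_1,\dots,\xi_k$. Attach independent copies of $\omega_j$ to the vertices of depth $j$, and consider the random probability proportional to $\nu_\alpha e^{H(\sigma,\omega(\alpha))}$. We use two standard facts ([24]; see [13, Section 2] for general marks).

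- The logarithm of its normalization is $X_0$ plus the difference of the logarithms of two identically distributed positive $\xi_1$-stable variables. It has mean $X_0$ and variance bounded in terms of $\xi_1$.
- The averaged law of the depths $\alpha\wedge\alpha'$ of common ancestors of replicas does not depend on $H$. One replica has law (5). Two replicas have $\alpha\wedge\alpha'=j$ with probability $\Delta_j$, and are then split at $j$.

Let $\mathcal G$ be this measure for $H_N$, times the uniform law of $\tau\in\Sigma_n$. Let $\mathcal G'$ be the product of $\nu$, the law of the last increments and the uniform law of $\tau$. Up to the same constant $\log|\Sigma_n|$, the left side of (15) is $\mathbb E\log\mathcal G(e^Y)$ and the value of $Y'$ is $\mathbb E\log\mathcal G'(e^{Y'})$. Write $\mathcal G_Y$ and $\mathcal G'_{Y'}$ for the reweighted probability measures.

Let $\Gamma_j$ be the mean of $\tau\cdot\tau'/n$ for replicas split at $j$ in the model of Lemma 1 with path $\gamma$. For two replicas with $\alpha\wedge\alpha'=j\ge1$ set

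$$
\Theta=\operatorname{sgn}(\Gamma_j-q_j)\Big(\frac{\tau\cdot\tau'}n-\frac{\sigma\cdot\sigma'}N\Big),\qquad
\Theta'=\operatorname{sgn}(\Gamma_j-q_j)\Big(\frac{\tau\cdot\tau'}n-q_j\Big).
$$

Set both to zero if $j=0$.

Sample finitely many replicas from $\mathcal G$ and condition on them and on the $N$-system. The vectors $V^{\mathsf T}\Pi_dy$ are then asymptotically Gaussian. Their covariance is $(\sigma\cdot P_d\sigma'/N)I_n$ if $\alpha\wedge\alpha'\ge j_l$, and zero otherwise. By Lemmas 2 and 3, these covariances agree up to $o(1)$ in probability with those of Step 2. So, along a subsequence, the replica arrays of $(Y,\Theta)$ and $(Y',\Theta')$ have the same limit law.

If $Y$ and $Y'$ are truncated to $[-L,L]$, the method of moments shows that

$$
\big(\log\mathcal G(e^Y),\ \mathcal G_Y^{\otimes2}(\Theta)\big)\quad\text{and}\quad\big(\log\mathcal G'(e^{Y'}),\ \mathcal G'^{\,\otimes2}_{Y'}(\Theta')\big)
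\tag{19}
$$

have the same limit law. The truncation changes $e^Y$ in $L^1(\mathcal G)$ by a relative amount at most

$$
\mathcal G_Y(Y>L)+e^{-L}/\mathcal G(e^Y).
$$

Moreover $\log\mathcal G(e^Y)\ge\mathcal G(Y)$, which is bounded in $L^2$. The same holds for $Y'$. So the truncation can be removed once $Y$ is tight under $\mathbb E\mathcal G_Y$ and $Y'$ is tight under $\mathbb E\mathcal G'_{Y'}$. For $Y'$ this follows from (18).

For $Y$, note that $\mathcal G_Y$ is the measure of the $(N+n)$-system. Its law has two symmetries. Write $\tilde y=\tilde O(\sigma,\tau)$, $\tilde g=(g,g'')$ and $\tilde\Pi=\Pi\oplus\Pi''$.

- Blocks of sites may be permuted, together with the columns of all the $\tilde O_l$. The vectors $U^{\mathsf T}\tilde\Pi\tilde y$ and $U^{\mathsf T}\tilde\Pi\tilde g$ are the last blocks of $\tilde O^{\mathsf T}\tilde\Pi\tilde y$ and $\tilde O^{\mathsf T}\tilde\Pi\tilde g$. So they have bounded second moments.
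- Rows of $\tilde O_l$ with the same eigenvalue may be permuted, together with the coordinates of the $\tilde g$. So $\tilde w$ and $g''$ have bounded second moments, and $U_2\to0$ in probability.

On the event $\|U_2\|\le1/2$, these quantities bound $w$, $v$, $V^{\mathsf T}\Pi y$ and $V^{\mathsf T}\Pi g$ linearly. By (12), $Y$ is tight.

Thus the pairs (19) have the same limit law without truncation. The variable $\log\mathcal G'(e^{Y'})$ and the negative part of $\log\mathcal G(e^Y)$ are bounded in $L^2$. Fatou's lemma, (15) and (17) give

$$
f_n\ge\psi^{(n)}(\gamma)+\frac12\int q\gamma+\mathcal E_1(x)-o(1).
\tag{20}
$$

Exchangeability of the blocks gives $\mathbb E\mathcal G_Y^{\otimes2}(\Theta)=0$. The second components of (19) therefore give

$$
\sum_{j=1}^k\Delta_j|\Gamma_j-q_j|=o(1).
\tag{21}
$$

*Step 4: conclusion.* Fix a step path $\gamma'$ vanishing on $[0,\zeta_1)$. Rounding it to the grid costs $O(1/k)$. By Lemma 1, (d) and (21),

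$$
\psi^{(n)}(\gamma')\le\psi^{(n)}(\gamma)-\frac12\int q(\gamma'-\gamma)+o(1).
$$

So (20) holds with $\gamma'$ in place of $\gamma$. Let $k\to\infty$ and then $n\to\infty$, along subsequences on which the quantiles converge in $L^1$, with $m_n\to m$ as in Lemma 1. By (14), there is one $x$, with $q=0$ on $[0,\zeta_1)$, such that for all these $\gamma'$

$$
\liminf_Np_N\ge hm+\psi_m(\gamma')+\frac12\int q\gamma'+\mathcal E_1(x).
$$

Setting a general path to zero on $[0,\zeta_1)$ does not decrease $\psi_m$ and does not change the integral. So the supremum over $\gamma'$ produces $S_m(x)$. Since $m$ is arbitrary, together with (11) we obtain

$$
\lim_Np_N=\Phi(\mu,b)\quad\text{for periodic spectra.}
\tag{22}
$$

### 2.6 General spectra

Consider pairs $(\mu,\lambda)$ with $\operatorname{supp}\mu\subset[-L,\lambda]$ and $\lambda\le L$. From its definition, $R^\lambda(\theta)$ is continuous in $(\mu,\lambda)$ for each $\theta$. Since these functions are monotone and continuous in $\theta$, the convergence is uniform on $[0,1]$. Hence $\Phi$ is uniformly continuous on this compact set, for every $L$.

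Write $J_l=O_l^{\mathsf T}D_lO_l$, with $O_l$ Haar and independent of the spectrum. Fix $L$ large, $\lambda_l\in[b_l,L]$ and $\delta>0$. Let $A_l$ be the event that $\|J_l\|\le L$, that $|\lambda_{\max}(J_l)-\lambda_l|<\delta$, and that the spectral measure lies in a small neighbourhood of $\mu_l$.

Shift and round the quantile function of $\mu_l$, upwards and downwards. If the neighbourhood is small enough and $N$ is large, this gives periodic spectra $D_l^\pm$ with the following properties.

- After sorting, $D_l^-\le D_l\le D_l^+$ on $A_l$.
- The top value of $D_l^+$ is $\lambda_l+\delta$, and that of $D_l^-$ is at most $\lambda_l-\delta$.
- Their laws $\mu_l^\pm$ tend to $\mu_l$ as $\delta\to0$.

Let $D_l^{(1)}$ be $D_l^-$ with one top eigenvalue raised to $\lambda_l-\delta$. Still $D_l^{(1)}\le D_l$ on $A_l$. Let $D^{(\rho)}_l$ be a periodic spectrum in which a small rational fraction $\rho$ of all the eigenvalues, taken from the top group, is raised to $\lambda_l-\delta$.

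We show that one raised eigenvalue is almost as effective as $\rho N$ of them. Let $\Pi$ project on the raised coordinates of $D_l^{(\rho)}$. The unit sphere of its range has an $\varepsilon$-net with at most $(3/\varepsilon)^{\rho N+O(1)}$ points $e$, and

$$
|\Pi y|^2\le\max_e(e\cdot y)^2+2\varepsilon N\qquad\text{when }|y|^2=N.
$$

So the partition function of $D^{(\rho)}$ is at most $e^{C\varepsilon N}$ times a sum over one net point per bath. By Haar invariance, each term has the value of $D^{(1)}$. Fact (b) gives

$$
p_N(D^{(\rho)})\le p_N(D^{(1)})+C\varepsilon+\frac{r\rho}{\zeta_1}\log\frac3\varepsilon+O(1/N).
$$

Apply (22) to $D^{(\rho)}$, and let $\rho\to0$ and then $\varepsilon\to0$. We get $\liminf p_N(D^{(1)})\ge\Phi(\mu^-,\lambda-\delta)$. Also $p_N(D^+)\to\Phi(\mu^+,\lambda+\delta)$ by (22).

By monotonicity, the pressure of $Z_r\prod_l1_{A_l}$ is therefore

$$
\Phi(\mu,\lambda)+\sum_l\frac{\log\mathbb P(A_l)}{N\zeta_l},
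\tag{23}
$$

up to an error that vanishes as $N\to\infty$ and then $\delta\to0$, uniformly in $\lambda$.

For the lower bound in (4), fix $\lambda$ with finite rates. Choose $L$ so large that $\mathbb P(\|J_l\|>L)$ is negligible compared with $e^{-NI_l(\lambda_l)}$, as (H3) allows. Then use (H1) and (H2) in (23).

For the upper bound, cover each $[b_l,L]$ by finitely many intervals of radius $\delta$, and apply (b), (23) and (H2). In the remaining terms some $J_l$ has norm above $L$ or an atypical spectral measure. There we use

$$
Z_r\le2^Ne^{N|h|}\prod_le^{N\|J_l\|/2}.
$$

By Hölder's inequality, (H1) and (H3), these terms have pressure at most $C-cL$ for large $N$, with $c>0$. They are negligible for large $L$. This proves the theorem. ∎

*Proof of Corollary 1.* For distinct exponents in $(0,1)$ this is the theorem. By (2), $\Phi$ is continuous in the exponents. So it suffices to show that $p_N$ is Lipschitz in them, uniformly in $N$.

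We may take $O_l\in SO(N)$. The function $\log Z_l$ is $CN$-Lipschitz in $O_l$ for the Hilbert–Schmidt norm. By concentration on $SO(N)$ [21, Section 4.4], its centred cumulant generating function satisfies $0\le\Lambda(\zeta)\le CN\zeta^2$. Convexity then gives $0\le(\Lambda(\zeta)/\zeta)'\le\Lambda(2\zeta)/\zeta^2\le4CN$. ∎

## 3. Dynamics

In [4] the couplings follow a Langevin equation in a harmonic potential, and the fast spins are replaced by their Gibbs average. For one bath and a general potential, the same prescription gives the diffusion on symmetric matrices

$$
dJ=\nabla_J\Big(\zeta_1\log Z_1(J)-\frac N2\operatorname{tr}V(J)\Big)dt+\sqrt2\,dB .
$$

Its invariant density is proportional to $Z_1^{\zeta_1}e^{-\frac N2\operatorname{tr}V}$. This is the marginal of the multi-bath measure, that is, of the law (5) associated with (1). The theorem locates the top of the spectrum under that measure.

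**Corollary 2.** *Under the multi-bath measure, $(\lambda_{\max}(J_l))_{l\le r}$ lies outside any given open neighbourhood of the set of maximizers in (4) with exponentially small probability.*

*Proof.* The function maximized in (4) is upper semicontinuous. The upper bound of 2.6, restricted to the closed complement of the neighbourhood, therefore gives a pressure strictly below (4). Now apply (c). ∎

The maximizers need not be at the edge. Take $r=1$ and a GOE matrix with off-diagonal variance $\beta^2/N$, so that $b=2\beta$. A single configuration gives $p_N\ge|h|+\zeta_1\beta^2/4$, whereas $\Phi(\mu,b)\le|h|+\log2+\beta$. For large $\beta$ the top eigenvalue therefore detaches, as found for the annealed case in [15]. The pressure then differs from that of a Haar rotation of a fixed semicircular spectrum.

These statements concern equilibrium. We have not justified the averaging of the spins uniformly in $N$, and we do not address the question, raised in [4], of whether the thermodynamic and adiabatic limits commute.

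## References

1. I. Kondor, J. Phys. A 16 (1983) L127.
2. M. Talagrand, *Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis*, J. Stat. Phys. 126 (2007).
3. L. F. Cugliandolo, J. Kurchan, *A scenario for the dynamics in the small entropy production limit*, arXiv:cond-mat/9911086.
4. P. Contucci, J. Kurchan, E. Mingione, *Equilibrium and dynamics of a multi-bath Sherrington–Kirkpatrick model*, arXiv:1903.01892.
5. P. Contucci, E. Mingione, *A multi-scale spin-glass mean-field model*, Commun. Math. Phys. 368 (2019).
6. F. Camilli, P. Contucci, E. Mingione, D. Tantari, *On the phase diagram of the multiscale mean-field spin-glass*, arXiv:2412.00992.
7. F. Camilli, P. Contucci, E. Mingione, *Interpolation is all you need: mean-field spin-glasses beyond convexity*, arXiv:2612.24240.
8. H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine, J.-C. Mourrat, *One-sided large deviations for the ground-state energy of spin glasses*, arXiv:2603.06368.
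9. E. Marinari, G. Parisi, F. Ritort, J. Phys. A 27 (1994) 7647.
10. R. Cherrier, D. S. Dean, A. Lefèvre, *The role of the interaction matrix in mean-field spin glasses*, arXiv:cond-mat/0211695.
11. B. B. Bhattacharya, S. Sen, *High temperature asymptotics of orthogonal mean-field spin glasses*, J. Stat. Phys. 162 (2016).
12. Z. Fan, Y. Wu, *The replica-symmetric free energy for Ising spin glasses with orthogonally invariant couplings*, Probab. Theory Relat. Fields (2024).
13. OpenAI, *All-temperature pressure for orthogonally invariant Ising spin glasses*, preprint (2026), github.com/openai/math.
14. A. Guionnet, M. Maïda, *A Fourier view on the R-transform and related asymptotics of spherical integrals*, J. Funct. Anal. 222 (2005).
15. L. Foini, J. Kurchan, *Annealed averages in spin and matrix models*, arXiv:2104.04363.
16. J.-C. Mourrat, *Nonconvex interactions in mean-field spin glasses*, arXiv:2004.01679.
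17. M. Aizenman, R. Sims, S. L. Starr, Phys. Rev. B 68 (2003) 214403.
18. P. M. Aronow, P. Lopatto, *Quantitative Parisi formulas and fluctuations in the Sherrington–Kirkpatrick model*, arXiv:2609.09103.
19. J. Boursier, J.-C. Mourrat, *Free energy of non-convex multi-species Ising spin glasses with external fields*, arXiv:2610.18350.
20. H.-B. Chen, F.-H. Ho, V. Issa, *Free energy of non-convex vector spin glasses*, arXiv:2610.18744.
21. G. W. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.
22. G. Borot, A. Guionnet, *Asymptotic expansion of beta matrix models in the one-cut regime*, arXiv:1107.1167.
23. H. J. Brascamp, E. H. Lieb, J. Funct. Anal. 22 (1976) 366.
24. D. Panchenko, *The Sherrington–Kirkpatrick Model*, Springer, 2013.
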